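\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Anti}{Anti}
\newcommand{\Wo}[1]{W^{1,\,#1}_0(\Curl;\Omega,\R^{n\times n})}

\title{Korn meets Burkholder: The optimal constant in the\\ $L^p$-Korn inequality for incompatible tensor fields}
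\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal coefficient of the symmetric part in the Korn inequality for incompatible tensor fields, for all $1<p<\infty$ and $n\ge2$. Let $\Omega\subset\R^n$ be any open set with the volume of a ball of radius $\rho_\Omega$. Then
\[
\norm{P}_{L^p(\Omega)}\le K_p\,\norm{\dev\sym P}_{L^p(\Omega)}+\sqrt2\,\rho_\Omega\,\norm{\Curl P}_{L^p(\Omega)}
\]
whenever $P$ has vanishing tangential trace. The constant $K_p$ is explicit and equals $\sqrt{1+(p-1)^2}$ for $p\ge2$. It cannot be lowered for any $n$, $p$ or $\Omega$. We also find the optimal leading coefficients in the endpoint substitutes for $p=1$ and $p=\infty$ and in the scale-invariant Korn--Maxwell--Sobolev inequality.\\
For $P=\D u$ we obtain the best constants in Korn's first inequality in every dimension. In particular, $\norm{\skw\D u}_{L^p}\le\max\{p-1,\frac1{p-1}\}\norm{\sym\D u}_{L^p}$, as conjectured by Cassese.
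\end{abstract}

\section{Introduction}

We sharpen the main theorem of Lewintan and Neff \cite{LN}. For $1<p<\infty$ and a bounded Lipschitz domain $\Omega$ in dimension $n=3$, it provides a constant with
\begin{equation}\label{eq:LN}
\norm{P}_{L^p(\Omega)}\le c(p,\Omega)\big(\norm{\sym P}_{L^p(\Omega)}+\norm{\Curl P}_{L^p(\Omega)}\big)\qquad\forall\,P\in\Wo{p}.
\end{equation}
For every $n\ge2$ and every open set $\Omega\subset\R^n$ of finite measure we prove
\begin{equation}\label{eq:intro}
\norm{P}_{L^p(\Omega)}\le K_p\,\norm{\dev\sym P}_{L^p(\Omega)}+\sqrt2\,\rho_\Omega\,\norm{\Curl P}_{L^p(\Omega)}\qquad\forall\,P\in\Wo{p}.
\end{equation}
Here $\rho_\Omega$ is the radius of a ball of volume $|\Omega|$, and
\begin{equation}\label{eq:Kp}
K_p:=\begin{cases}\sqrt{1+(p-1)^2},&p\ge2,\\[1ex] \displaystyle\max_{0\le s\le1-1/p}F_p(s)^{1/p},&1<p<2,\end{cases}
\qquad F_p(s):=\frac{(s^2+(1-s)^2)^{p/2}+p-1-ps}{s^p+p-1-ps}.
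\end{equation}
The constant $K_p$ is optimal, even if $\dev\sym P$ is replaced by $\sym P$ and the coefficient of the last term is enlarged at will. As a consequence, \emph{the best constant in \eqref{eq:LN} is exactly $K_p$, for all $1<p<\infty$, on every domain whose volume is at most that of the unit ball.}

The proof in \cite{LN} argues by compactness and gives no value for $c(p,\Omega)$. Ours starts from a representation
\[
P=E+TE+R_P,\qquad E=\dev\sym P,
\]
where $R_P$ is a weakly singular integral of $\Curl P$ and $T$ is a matrix of second order Riesz transforms which is a contraction on $L^2$. A vector-valued obstacle problem shows that every such $T$ satisfies the sharp $L^p$-inequality that Burkholder \cite{Bu88} found for martingale transforms. A calculus lemma then produces $K_p$, and a lamination argument shows that nothing was lost.

Throughout, $p^*:=\max\{p,\frac p{p-1}\}$. For $P=\D u$ with $u\in W^{1,\,p}_0(\Omega,\R^n)$, our question is that of the best constants in the two forms
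\begin{equation}\label{eq:Korn}
\norm{\skw\D u}_{L^p}\le C(p,n)\,\norm{\sym\D u}_{L^p},\qquad \norm{\D u}_{L^p}\le K(p,n)\,\norm{\sym\D u}_{L^p}
\end{equation}
of Korn's first inequality. The values $C(2,n)=1$ and $K(2,n)=\sqrt2$ are classical. The closest earlier work for $p\ne2$ is by Cassese \cite{Ca}. He proved
\[
p^*-1\le C(p,n)\le\sqrt3\,(p^*-1),
\]
obtained the same bounds for a trace-free variant when $n\ge3$, and conjectured that $p^*-1$ is the true value in both cases. For $n=2$ this follows from the recent proof of Iwaniec's conjecture on the Beurling--Ahlfors transform by Agazzi et al.\ \cite{A+}, who also announce an extension of their theorem to differential forms. For $n\ge3$ we know of no improvement of the factor $\sqrt3$. We obtain $C(p,n)=p^*-1$, its trace-free counterpart, and $K(p,n)=K_p$ for all $n\ge2$. The martingale analogue of $K(p,n)$ was found by Boros, Janakiraman and Volberg \cite{BJV} for $p\ge2$ and by Ivanisvili \cite{Iv} for $p<2$.

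For incompatible fields, the case $p=2$ of \eqref{eq:LN} is due to Neff, Pauly and Witsch \cite{NPW}. The $L^p$-estimate has since been carried over to higher dimensions \cite{LNn}, to trace-free parts \cite{LNt} and to $\sym\Curl P$ \cite{LMN}. Its scale-invariant form, the Korn--Maxwell--Sobolev inequality, holds down to $\Curl P\in L^1$ \cite{GLP,CG,GS,GLN1}. The operators which may replace $\sym$ and $\Curl$ there are classified in \cite{GLN2,GLV}. These works decide when an inequality holds, but they do not give its best constant. We show that the optimal coefficient of $\sym P$ in the Korn--Maxwell--Sobolev inequality is again $K_p$, with exactly one exception. In the planar case with $\Curl P\in L^1$, which goes back to Garroni, Leoni and Ponsiglione \cite{GLP}, it is $2$ instead of $K_2=\sqrt2$.

In gradient plasticity with plastic spin and in the relaxed micromorphic model, \eqref{eq:LN} is the source of coercivity, cf.\ \cite{LN,NPW}. Estimate \eqref{eq:intro} gives a coercivity constant which depends on the body only through its volume. Indeed, with $p'=\frac p{p-1}$, H\"older's inequality yields
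\[
\int_\Omega|\sym P|^p+|\Curl P|^p\dd x\ \ge\ \big(K_p^{p'}+(\sqrt2\rho_\Omega)^{p'}\big)^{1-p}\int_\Omega|P|^p\dd x .
\]

\section{Notation and preliminaries}

Let $n\ge2$. Matrices carry the Frobenius norm, $I$ is the identity matrix, and $\dev X:=X-\frac{\tr X}nI$. We put
\[
(\Curl P)_{ijk}:=\partial_jP_{ik}-\partial_kP_{ij}.
\]
Tensors $\alpha$ with $\alpha_{ijk}=-\alpha_{ikj}$ are normed by $|\alpha|^2:=\sum_i\sum_{j<k}\alpha_{ijk}^2$. For $n=3$, the quantity $|\Curl P|$ is thus the Frobenius norm of the row-wise curl used in \cite{LN}. The unit ball has volume $\omega_n$, and $\rho_G:=(|G|/\omega_n)^{1/n}$ for measurable $G\subset\R^n$. Fields on $\Omega$ are extended by zero, $\norm{\cdot}_p$ is the norm of $L^p(\R^n)$, and the Fourier transform is unitary.

For $\xi\in\R^n$, a trace-free symmetric matrix $E$ and a tensor $\alpha$ as above, define
\begin{align*}
Q(\xi)E&:=E\xi\otimes\xi-\xi\otimes E\xi+\frac{\ip{E\xi}{\xi}}{n-1}\,I,\\
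(N(\xi)\alpha)_{ij}&:=\frac12\sum_k\xi_k(\alpha_{ikj}+\alpha_{jik}+\alpha_{kij})+\frac{\delta_{ij}}{n-1}\sum_{k,l}\xi_k\,\alpha_{lkl}.
\end{align*}
Both matrices lie in $\mathfrak{so}(n)\oplus\R I$, the orthogonal complement of the trace-free symmetric matrices.

\begin{observation}\label{obs}
We have $|Q(\xi)E|\le|\xi|^2|E|$ and $|N(\xi)\alpha|\le\sqrt2\,|\xi|\,|\alpha|$.
\end{observation}

\begin{proof}
By homogeneity and orthogonal invariance we may take $\xi=e_1$. From $\tr E=0$ we get $\sum_iE_{ii}^2\ge\frac n{n-1}E_{11}^2$, and so
\[
|Q(e_1)E|^2=2\sum_{j\ge2}E_{1j}^2+\frac n{(n-1)^2}E_{11}^2\le|E|^2 .
\]
Furthermore,
\[
|N(e_1)\alpha|^2=2\sum_{j\ge2}\alpha_{11j}^2+\frac12\sum_{2\le i<j}(\alpha_{i1j}-\alpha_{j1i}+\alpha_{1ij})^2+\frac n{(n-1)^2}\Big(\sum_{l\ge2}\alpha_{l1l}\Big)^2 .
\]
No component of $\alpha$ occurs twice. After the Cauchy--Schwarz inequality, the squared components in the three sums carry the factors $2$, $\frac32$ and $\frac n{n-1}$, none of which exceeds $2$.
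\end{proof}

\subsection{A representation formula}

Let $V,W$ be finite-dimensional Euclidean spaces. We call $T:L^2(\R^n,V)\to L^2(\R^n,W)$ a \emph{second order contraction} if it is the Fourier multiplier with symbol $M(\xi)/|\xi|^2$, where $M$ is a homogeneous quadratic polynomial with values in the linear maps $V\to W$ and $|M(\xi)v|\le|\xi|^2|v|$. The adjoint $T^*$ is then a second order contraction as well. The entries of $T$ are linear combinations of products of two Riesz transforms, so $T$ is bounded on $L^p$ for $1<p<\infty$.

By Observation \ref{obs}, the choice $M=Q$ gives a second order contraction $T_Q$. Let $\Gamma$ be the fundamental solution of $\Delta$, so that $\nabla\Gamma(x)=x/(n\omega_n|x|^n)$, and put
\[
R_P(x):=\int_{\R^n}N(\nabla\Gamma(x-y))\Curl P(y)\dd y .
\]

\begin{lemma}\label{lem:rep}
For $P\in C_c^\infty(\R^n,\R^{n\times n})$ and $E:=\dev\sym P$ we have
\begin{equation}\label{eq:rep}
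P=E+T_QE+R_P,\qquad |E+T_QE|^2=|E|^2+|T_QE|^2 .
\end{equation}
\end{lemma}

\begin{proof}
With $\alpha=\Curl P$, the definitions give
\begin{align*}
\tfrac12(\alpha_{ikj}+\alpha_{jik}+\alpha_{kij})&=\partial_k(\skw P)_{ij}-\partial_j(\sym P)_{ik}+\partial_i(\sym P)_{jk},\\
\textstyle\sum_l\alpha_{lkl}&=\textstyle\partial_k\tr P-\sum_l\partial_lP_{lk}.
\end{align*}
Apply $\partial_k$ and sum over $k$. In the first line the trace part of $\sym P$ cancels. The right-hand side of the second line becomes $\frac{n-1}n\Delta\tr P-\sum_{k,l}\partial_k\partial_lE_{kl}$. Since $P-E=\skw P+\frac{\tr P}nI$, we obtain
\begin{equation}\label{eq:Laplace}
\Delta(P-E)=Q(\nabla)E+N(\nabla)\Curl P .
\end{equation}
Convolution with $\Gamma$ gives the first identity. The second holds because $T_QE$ takes values in $\mathfrak{so}(n)\oplus\R I$.
\end{proof}

\begin{remark}
For $P=\D u$ we have $R_P=0$, and \eqref{eq:rep} is the usual singular integral representation behind Korn's inequality, cf.\ \cite[Section 2]{Ca}.
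\end{remark}

\subsection{Function spaces and auxiliary estimates}

From now on, $\Omega\subset\R^n$ is a non-empty open set of finite measure. For $1\le p<\infty$ let $\Wo{p}$ consist of those $P\in L^p(\Omega,\R^{n\times n})$ for which the distributional $\Curl$ of the zero extension lies in $L^p(\R^n)$ and vanishes a.e.\ outside $\Omega$. On a bounded Lipschitz domain in $\R^3$ this is the weak form of the condition $P\times\nu=0$, so we recover the space of \cite{LN}.

If $|G|<\infty$, then $\int_G|\nabla\Gamma(x-y)|\dd y\le\int_{|y|<\rho_G}|\nabla\Gamma(y)|\dd y=\rho_G$ for all $x$. Observation \ref{obs} and Schur's test therefore give, for $1\le p\le\infty$,
\begin{equation}\label{eq:R}
\norm{R_P}_{L^p(G)}\le\sqrt2\,\rho_G\,\norm{\Curl P}_p\qquad\text{if $\Curl P=0$ a.e.\ outside $G$.}
\end{equation}
For every $P\in\Wo{p}$ there are $P_k\in C_c^\infty(\R^n,\R^{n\times n})$ such that
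\begin{equation}\label{eq:approx}
P_k\to P\ \text{ in }L^p(\R^n),\qquad R_{P_k}\to R_P\ \text{ in }L^p(\Omega).
\end{equation}
To see this, first multiply $P$ by cut-off functions $\zeta(x/k)$ and use \eqref{eq:R} with $G=\Omega$. Then mollify, and use \eqref{eq:R} with $G$ the union of $\Omega$ and a large ball. In particular, if $p>1$, then \eqref{eq:rep} holds a.e.\ in $\Omega$ for all $P\in\Wo{p}$.

For the lower bounds we use the following standard fact, see \cite[Appendix]{KP} and \cite[Section 4]{Mu}.

\begin{theorem}[Quasiconvex envelope]\label{thm:qc}
Let $\Phi:\R^{n\times n}\to\R$ be continuous, let $B$ be a ball, and put
\[
\Phi^{qc}(X):=\inf\Big\{\frac1{|B|}\int_B\Phi(X+\D u)\dd x\ \Big|\ u\in W_0^{1,\,\infty}(B,\R^n)\Big\}\le\Phi(X).
\]
Then either $\Phi^{qc}\equiv-\infty$, or $\Phi^{qc}$ is real-valued and convex along every line whose direction has rank one.
\end{theorem}

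The next two estimates are needed only for Theorem \ref{thm:KMS}. The first is the Bourgain--Brezis estimate \cite{BB}, in the form of \cite[Theorem 1.4]{VS}. The second is due to Maz'ya \cite[Theorem 3 (iii)]{Ma}.

\begin{theorem}[$L^1$-estimates]\label{thm:L1}\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge3$. If $\omega,\varphi$ are smooth compactly supported $2$-forms on $\R^n$ and $\omega$ is closed, then $|\int\ip\omega\varphi\dd x|\le c(n)\norm\omega_1\norm{\D\varphi}_n$.
\item[(b)] If $\alpha\in C_c^\infty(\R^2,\R^2)$ has mean zero, then
\[
\Big|\int_{\R^2}\frac{2|\ip{\widehat\alpha}\xi|^2}{|\xi|^4}-\frac{|\widehat\alpha|^2}{|\xi|^2}\dd\xi\Big|\le\frac1{4\pi}\norm\alpha_1^2 .
\]
\end{enumerate}
\end{theorem}

\section{Main results}

The central estimate concerns the function of Burkholder \cite{Bu89} and \v Sver\'ak \cite{Sv},
\[
L(s,t):=\begin{cases}s^2-t^2,&s+t\le1,\\2s-1,&s+t>1,\end{cases}\qquad s,t\ge0 .
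\]
It is continuous, and $|L(s,t)|\le2(s+t)^2$. Since $(s^2-t^2)-(2s-1)=(1-s)^2-t^2$, we have
\begin{equation}\label{eq:Lbelow}
L(s,t)\ge2s-1\quad\text{for all }s,t,\qquad L(s,t)\ge s^2-t^2\quad\text{if }s\le1 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $T$ be a second order contraction and $f\in L^2(\R^n,V)$. Then
\begin{equation}\label{eq:basic}
\int_{\R^n}L(|f|,|Tf|)\dd x\ge0 .
\end{equation}
\end{lemma}

\begin{remark}
For the planar Beurling--Ahlfors transform, \eqref{eq:basic} follows from \cite[Theorem 1]{A+}, which is proved by projecting one scalar component of a map onto the $1$-Lipschitz functions. We instead truncate the whole field $f$ by an obstacle problem. The idea of using such a problem in place of the Calder\'on--Zygmund decomposition is taken from Ouyang, Spector and Stockdale \cite{OSS}, who treat first order Riesz transforms of scalar functions. For related constructions see \cite{BS,BSD}. We claim no priority for the decomposition \eqref{eq:dec} itself.
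\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Fix $\varepsilon>0$. We first construct $u\in H^2(\R^n,V)$ and $\mu\in L^2(\R^n,V)$ such that, with $B:=\{u\ne0\}$,
\begin{equation}\label{eq:dec}
f=\mu+(\varepsilon-\Delta)u,\qquad|\mu|\le1,\qquad|\mu|=1\text{ on }B,\qquad|B|\le\int_B|f|\dd x<\infty .
\end{equation}
For $\delta>0$ let $j_\delta(v):=\sqrt{|v|^2+\delta^2}-\delta$ and $\beta_\delta(v):=\nabla j_\delta(v)=v/\sqrt{|v|^2+\delta^2}$. The derivative of $\beta_\delta$ is bounded and positive semidefinite. Integration by parts therefore shows
\begin{equation}\label{eq:mono}
\int_{\R^n}\ip{(\varepsilon-\Delta)v}{\beta_\delta(v)}\dd x\ge0\qquad\forall\,v\in H^2(\R^n,V).
\end{equation}
The functional $\int\frac12|\D v|^2+\frac\varepsilon2|v|^2+j_\delta(v)-\ip fv\dd x$ is convex, continuous and coercive on $H^1(\R^n,V)$. Its minimizer $u_\delta$ solves $(\varepsilon-\Delta)u_\delta+\beta_\delta(u_\delta)=f$ and hence lies in $H^2$. Testing with $\beta_\delta(u_\delta)$ and using \eqref{eq:mono}, we get $\norm{\beta_\delta(u_\delta)}_2\le\norm f_2$. Thus $u_\delta$ is bounded in $H^2$, uniformly in $\delta$.

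Along a sequence $\delta\to0$ we have $u_\delta\to u$ weakly in $H^2$ and a.e., and $\beta_\delta(u_\delta)\rightharpoonup\mu$ in $L^2$. It follows that $f=\mu+(\varepsilon-\Delta)u$, that $|\mu|\le1$, and that $\mu=u/|u|$ a.e.\ on $B$. In particular $|B|\le\norm\mu_2^2<\infty$. Testing the limit equation with $\beta_\delta(u)$ and using \eqref{eq:mono} again gives
\[
\int_B\frac{|u|}{\sqrt{|u|^2+\delta^2}}\dd x\le\int_B|f|\dd x .
\]
Letting $\delta\to0$ completes the proof of \eqref{eq:dec}.

Now let $T_\varepsilon$ be the multiplier with symbol $M(\xi)/(\varepsilon+|\xi|^2)$. It is a contraction on $L^2$, and $T_\varepsilon f=T_\varepsilon\mu-M(\nabla)u$. The gradient of a Sobolev function vanishes a.e.\ on the zero set of that function. Applying this twice, we find $\D^2u=0$ a.e.\ outside $B$. Hence
\[
f=\mu\quad\text{and}\quad T_\varepsilon f=T_\varepsilon\mu\qquad\text{a.e.\ in }\R^n\setminus B .
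\]
From \eqref{eq:Lbelow} and \eqref{eq:dec} we deduce
\begin{align*}
\int_{\R^n\setminus B}L(|f|,|T_\varepsilon f|)\dd x&\ge\int_{\R^n\setminus B}|\mu|^2-|T_\varepsilon\mu|^2\dd x\ge\norm\mu_2^2-|B|-\norm{T_\varepsilon\mu}_2^2\ge-|B|,\\
\int_BL(|f|,|T_\varepsilon f|)\dd x&\ge2\int_B|f|\dd x-|B|\ge|B| .
\end{align*}
Their sum is \eqref{eq:basic} for $T_\varepsilon$. As $\varepsilon\to0$ we have $T_\varepsilon f\to Tf$ in $L^2$. Since $L$ is continuous with $|L|\le2(s+t)^2$, the integrals converge.
\end{proof}

For $1<p<2$ we pass from $L$ to Burkholder's function $U(s,t):=(s-(p-1)t)(s+t)^{p-1}$ as in \cite{BM}. Splitting the integral at $\lambda=s+t$, one finds
\begin{equation}\label{eq:LU}
\int_0^\infty\lambda^{p-1}L\Big(\frac s\lambda,\frac t\lambda\Big)\dd\lambda=\Big(\frac{2s}{p-1}-\frac{s+t}p+\frac{s-t}{2-p}\Big)(s+t)^{p-1}=\frac{2\,U(s,t)}{p(p-1)(2-p)} .
\end{equation}
We need two pointwise comparisons with $U$. The first is Burkholder's \cite{Bu88}.

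\begin{lemma}\label{lem:point}
Let $1<p<2$. There are $c_1,c_2>0$ such that for all $s,t\ge0$
\begin{equation}\label{eq:point}
t^p\le(p-1)^{-p}s^p-c_1U(s,t),\qquad(s^2+t^2)^{p/2}\le K_p^p\,s^p-c_2U(s,t).
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=p-1\in(0,1)$ and $m:=1-\frac1p<\frac12$. By homogeneity we may assume $t=1-s$ with $s\in[0,1]$. Then $U=p(s-m)$.

The function $\phi_0(s):=(1-s)^p-r^{-p}s^p$ vanishes at $m$, and its tangent there is $p^{3-p}r^{-1}(m-s)$. Moreover, $\phi_0''$ is increasing and $\phi_0''(m)<0$. So $\phi_0$ lies below this tangent on $[0,1]$ as soon as it does so at $s=1$. The latter means $p^{2-p}r^{p-1}\le1$, which holds because the weighted arithmetic mean $(2-p)p+(p-1)r$ equals $1$. This proves the first inequality.

For the second, let $\kappa:=K_p^p$, $v(s):=s^2+(1-s)^2$ and $\phi(s):=v(s)^{p/2}-\kappa s^p$. We must find $\Lambda>0$ with $\phi(s)\le\Lambda(m-s)$ on $[0,1]$.

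\emph{Step 1: the sign of $\phi''$.} Write $s=\sqrt v\sin\theta$ and $1-s=\sqrt v\cos\theta$, so that $\theta$ increases from $0$ to $\frac\pi2$ with $s$. Using $v'^2=8v-4$ and $1/v=1+\sin2\theta$ we compute
\[
\phi''(s)=p\,s^{p-2}\big(g(\theta)-r\kappa\big),\qquad g(\theta):=(\sin\theta)^{2-p}\big(p+(2-p)\sin2\theta\big).
\]
The function $g$ is log-concave on $(0,\frac\pi2)$, so $\{\phi''>0\}$ is an interval. The angle $\theta_m$ belonging to $s=m$ satisfies $\tan\theta_m=r$ and $F_p(m)=(\sin\theta_m)^{-p}$. For $\theta\le\theta_m$ it follows that
\begin{equation}\label{eq:concave}
g(\theta)\le2(\sin\theta_m)^{2-p}=\frac{2r^2}{1+r^2}F_p(m)\le rF_p(m)\le r\kappa .
\end{equation}
Hence $\phi$ is concave on $[0,m]$.

\emph{Step 2: the choice of $\Lambda$.} Let $s_0$ maximize $F_p$ on $[0,m]$. The function
\begin{equation}\label{eq:psi}
\psi(s):=\phi(s)-p(\kappa-1)(m-s)=(F_p(s)-\kappa)(s^p+p-1-ps)
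\end{equation}
is nonpositive on $[0,m]$ and vanishes at $s_0$. Since $\kappa\ge F_p(0)=p/r>2$, we have $\psi'(0)=p(\kappa-2)>0$, and so $s_0>0$. Thus $\psi'(s_0)\ge0$, with equality if $s_0<m$. Put $\Lambda:=-\phi'(s_0)$, which is positive because $s_0<\frac12$. Then $\Lambda\le p(\kappa-1)$. Moreover $\phi(s_0)=\Lambda(m-s_0)$, whether $s_0<m$ or $s_0=m$. Consequently $\chi(s):=\phi(s)-\Lambda(m-s)$ satisfies
\[
\chi(s_0)=\chi'(s_0)=0,\qquad\chi(1)=1-\kappa+\Lambda/p\le0,\qquad\chi'(1)=p\,\chi(1).
\]

\emph{Step 3: $\chi\le0$.} On $[0,m]$ this follows from concavity. Suppose that $\chi$ has a positive maximum at some $s_1\in(m,1)$. Then $\chi''(s_1)\le0$, while $\chi''>0$ somewhere in $(s_0,s_1)$. As $\{\chi''>0\}$ is an interval, $\chi$ is concave on $[s_1,1]$. Therefore
\[
\chi(s_1)\le\chi(1)+\chi'(1)(s_1-1)=p(s_1-m)\chi(1)\le0,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:T}
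Let $T$ be a second order contraction, $1<p<\infty$ and $f\in L^p(\R^n,V)$. Then
\begin{equation}\label{eq:T}
\norm{Tf}_p\le(p^*-1)\norm f_p,\qquad\big\|(|f|^2+|Tf|^2)^{1/2}\big\|_p\le K_p\norm f_p .
\end{equation}
For $f\in L^1\cap L^2$ and $\lambda>0$ we also have
\begin{equation}\label{eq:trunc}
\int_{\R^n}\min\{|f|+|Tf|,\lambda\}^2\dd x\le2\lambda\norm f_1 .
\end{equation}
\end{corollary}

\begin{proof}
Let $1<p<2$. By density we may take $f\in L^p\cap L^2$. Apply \eqref{eq:basic} to $f/\lambda$ and integrate as in \eqref{eq:LU}. Fubini's theorem applies, because $f,Tf\in L^p$ and the integral in \eqref{eq:LU} with $|L|$ in place of $L$ is at most $c(p)(s+t)^p$. We obtain $\int U(|f|,|Tf|)\dd x\ge0$, and \eqref{eq:T} follows from \eqref{eq:point}.

For $p=2$ the first estimate is clear, and for $p>2$ it follows by duality from the estimate for $T^*$. For $p\ge2$ the triangle inequality in $L^{p/2}$ then gives the second estimate.

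Finally, $2s-L(s,t)\ge\min\{s+t,1\}^2$, since the difference is $2s(1-s-t)$ for $s+t\le1$ and zero otherwise. Together with \eqref{eq:basic} for $f/\lambda$, this proves \eqref{eq:trunc}.
\end{proof}

We now combine these bounds with the representation formula.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1<p<\infty$, and let $\Omega\subset\R^n$ be a non-empty open set of finite measure. For all $P\in\Wo{p}$ we have
\begin{align}
\norm P_p&\le K_p\,\norm{\dev\sym P}_p+\sqrt2\,\rho_\Omega\norm{\Curl P}_p,\label{eq:main1}\\
\norm{\skw P}_p\le\norm{P-\dev\sym P}_p&\le(p^*-1)\norm{\dev\sym P}_p+\sqrt2\,\rho_\Omega\norm{\Curl P}_p.\label{eq:main2}
\end{align}
The constants $K_p$ and $p^*-1$ are optimal in the following strong sense. Let $B\subset\Omega$ be a ball and $c\ge0$. If $\norm{\D u}_p\le c\norm{\sym\D u}_p$ for all $u\in W_0^{1,\,\infty}(B,\R^n)$, then $c\ge K_p$. If $\norm{\skw\D u}_p\le c\norm{\sym\D u}_p$ for all such $u$, then $c\ge p^*-1$.
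\end{theorem}

\begin{proof}
Let $E=\dev\sym P$. By \eqref{eq:rep}, which holds a.e.\ in $\Omega$,
\[
\norm P_p\le\big\|(|E|^2+|T_QE|^2)^{1/2}\big\|_p+\norm{R_P}_{L^p(\Omega)},\qquad\norm{P-E}_p\le\norm{T_QE}_p+\norm{R_P}_{L^p(\Omega)} .
\]
Both estimates now follow from \eqref{eq:T} and \eqref{eq:R}.

For optimality we use one infinitesimal step of a staircase laminate, cf.\ \cite{CFM,BSV}. The lower bound $p^*-1$ is already in \cite{Ca}, and we recover it along the way. Let
\[
\Phi(X):=c^p|\sym X|^p-|X|^p,\qquad\text{respectively}\qquad\Phi(X):=c^p|\sym X|^p-|\skw X|^p .
\]
By assumption $\Phi^{qc}(0)\ge0$, so $\Phi^{qc}$ is real-valued by Theorem \ref{thm:qc}. By its definition it is positively $p$-homogeneous. Put
\begin{equation}\label{eq:X}
X(a,b):=a\,e_1\otimes e_2\pm b\,e_2\otimes e_1,
\end{equation}
with the upper sign if $p<2$ and the lower sign if $p\ge2$. Then $|\sym X|=|a\pm b|/\sqrt2$ and $|\skw X|=|a\mp b|/\sqrt2$. Write $\varphi:=\Phi\circ X$ and $w:=\Phi^{qc}\circ X$. The function $\varphi$ is symmetric, $w\le\varphi$, and $w$ is convex in each variable.

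Fix $s\in[0,1-\frac1p]$ and $\delta>0$. Set $\gamma:=2s-1$ and $\eta:=\delta/(1+\delta-\gamma)\in(0,1)$, so that $1=\eta\gamma+(1-\eta)(1+\delta)$. Convexity in the first and then in the second variable gives
\[
w(1,1)\le\eta\,\varphi(\gamma,1)+\eta(1-\eta)\,\varphi(1+\delta,\gamma)+(1-\eta)^2(1+\delta)^p\,w(1,1).
\]
Subtract $w(1,1)$, divide by $2\eta$ and let $\delta\to0$. Since $\delta/(2\eta)\to1-s$ and $p-1-ps\ge0$, we find
\begin{equation}\label{eq:stair}
0\le\varphi(1,\gamma)+(p-1-ps)\,w(1,1)\le\varphi(1,\gamma)+(p-1-ps)\,\varphi(1,1).
\end{equation}
For $s=1-\frac1p$ this says $\varphi(1,\gamma)\ge0$, and then $|\skw X(1,\gamma)|=(p^*-1)|\sym X(1,\gamma)|\neq0$. Hence $c\ge\sqrt{1+(p^*-1)^2}$ for the first choice of $\Phi$, and $c\ge p^*-1$ for the second.

It remains to treat the first choice for $p<2$. After division by $2^{p/2}$, inequality \eqref{eq:stair} reads
\[
0\le c^ps^p-(s^2+(1-s)^2)^{p/2}+(p-1-ps)(c^p-1).
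\]
This is $c^p\ge F_p(s)$. Maximizing over $s$ gives $c\ge K_p$.
\end{proof}

Since $|\dev\sym P|\le|\sym P|$ and $K_p\ge\sqrt{1+(p^*-1)^2}\ge\sqrt2$, we obtain

\begin{corollary}\label{cor:best}
For all $n\ge2$ and $1<p<\infty$, the best constants in \eqref{eq:Korn} are $C(p,n)=p^*-1$ and $K(p,n)=K_p$. The best constant in \eqref{eq:LN} satisfies
\[
K_p\le c(p,\Omega)\le\max\{K_p,\sqrt2\,\rho_\Omega\}.
\]
In particular, $c(p,\Omega)=K_p$ for all $p$ if $|\Omega|\le\omega_n$. For arbitrary $\Omega$ the same holds whenever $p^*\ge1+\sqrt2\rho_\Omega$.
\end{corollary}

\begin{remark}\label{rem:second}
The factor $\sqrt2$ in \eqref{eq:main1} and \eqref{eq:main2} is the smallest one that serves for all $n$, $p$ and $\Omega$. Indeed, let $J:=e_1\otimes e_2-e_2\otimes e_1$ and take $P=(1-|x|)J$ on the unit disc in $\R^2$. Then $\sym P=0$ and $|\Curl P|=1$, so $\norm P_p/\norm{\Curl P}_p\to\sqrt2$ as $p\to\infty$. Also, dilating a skew-symmetric test field shows that $c(p,t\Omega)\to\infty$ as $t\to\infty$. The equality $c(p,\Omega)=K_p$ therefore needs some restriction on the size of $\Omega$.
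\end{remark}

\begin{remark}
One might expect $K_p=\sqrt{1+(p^*-1)^2}$ also for $p<2$. This holds precisely if $F_p$ is maximal at the endpoint $m=1-\frac1p$. If $\kappa$ is replaced by $F_p(m)$, then $\psi$ in \eqref{eq:psi} vanishes at $m$ and is still concave on $[0,m]$, by \eqref{eq:concave}. So the criterion is $\psi'(m)\ge0$, which with $r=p-1$ reads
\[
r^{p-1}p^{2-p}+r^p(1+r^2)^{1-p/2}\le1+r^2 .
\]
The same condition appears for martingale transforms in \cite[Theorem 1]{Iv}. It holds for $p=\frac32$, so $K_{3/2}=\sqrt5$, and it fails for $p=\frac74$. Numerically, the change occurs at $p\approx1.64$.
\end{remark}

\begin{remark}
For $n=3$, the leading constant stays the same if only the symmetric part $S:=\sym\Curl P$ of the row-wise curl is controlled, as in \cite{LMN}. Let $\Anti(a)b:=a\times b$ and $Q_0(\xi)X:=X\xi\otimes\xi-\xi\otimes X\xi$ for symmetric $X$. Then
\[
\Delta\skw P-Q_0(\nabla)\sym P=\Anti\big(\tfrac12\nabla\tr S-2\Div S\big).
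\]
By rotational invariance it suffices to replace $\nabla$ by $e_1$, and then both sides equal $\Anti(\frac12(P_{32}-P_{23}),P_{13},-P_{12})$. Moreover, $|Q_0(e_1)X|\le|X|$ and $|\Anti(\frac12(\tr X)e_1-2Xe_1)|^2\le\frac{11}2|X|^2$ for symmetric $X$. Using this identity in place of \eqref{eq:Laplace}, the proof of \eqref{eq:main1} gives
\[
\norm P_p\le K_p\norm{\sym P}_p+\sqrt{11/2}\;\rho_\Omega\,\norm{\sym\Curl P}_p .
\]
\end{remark}

Korn's inequality is false at the two ends of the range of $p$. The following substitutes hold.

\begin{theorem}\label{thm:end}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a non-empty open set of finite measure.
\begin{enumerate}
\item[(a)] For all $P\in\Wo{1}$ and $\lambda>0$,
\[
\lambda\,|\{|P|>\lambda\}|\le2\,\norm{\dev\sym P}_1+2\sqrt2\,\rho_\Omega\norm{\Curl P}_1 .
\]
\item[(b)] For all $P\in\Wo{2}$ and all $G\subset\Omega$ of positive measure,
\[
\frac1{|G|}\int_G|P|\dd x\le\Big(2+\log\frac{|\Omega|}{|G|}\Big)\norm{\dev\sym P}_\infty+\sqrt2\,\rho_\Omega\norm{\Curl P}_\infty .
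\]
\end{enumerate}
The first factor $2$ in (a) and the factor $1$ in front of the logarithm in (b) are optimal, even for $P=\D u$ and with $\sym$ in place of $\dev\sym$.
\end{theorem}

\begin{proof}
Let $E=\dev\sym P$.

(a) We may take $\lambda=1$. Suppose first that $P\in C_c^\infty(\R^n,\R^{n\times n})$, and put $\sigma:=\min\{|E|+|T_QE|,1\}$. Where $|P|>1$, formula \eqref{eq:rep} gives $|R_P|\ge1-\sigma$, and hence $\sigma^2+2|R_P|\ge1$. By \eqref{eq:trunc},
\[
|\Omega\cap\{|P|>1\}|\le2\norm E_1+2\norm{R_P}_{L^1(\Omega)} .
\]
By \eqref{eq:approx} and Fatou's lemma this extends to $P\in\Wo{1}$. Now apply \eqref{eq:R}.

Suppose that $\lambda|\{|\D u|>\lambda\}|\le c\norm{\sym\D u}_1$ for all $\lambda>0$ and all $u\in W_0^{1,\,\infty}(B,\R^n)$, where $B\subset\Omega$ is a ball. Fix $\lambda<\sqrt2$ and a continuous $\zeta:\R\to[0,1]$ which vanishes on $[0,\lambda]$ and equals $1$ on $[\sqrt2,\infty)$. The even function $\Phi(X):=c|\sym X|-\lambda\zeta(|X|)$ has $\Phi^{qc}(0)\ge0$. Take the upper sign in \eqref{eq:X}. The rank-one splittings $0=\frac12X(1,0)+\frac12X(-1,0)$ and $X(1,0)=\frac34X(1,-1)+\frac14X(1,3)$ give
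\[
0\le\tfrac34\Phi(X(1,-1))+\tfrac14\Phi(X(1,3))=c/\sqrt2-\lambda .
\]
Letting $\lambda\to\sqrt2$ shows $c\ge2$.

(b) Choose $h$ with values in $\mathfrak{so}(n)\oplus\R I$ such that $|h|=\mathbf 1_G$ and $\ip h{T_QE}=|T_QE|$ on $G$. With $\sigma:=|h|+|T_Q^*h|$ we have
\[
\int_G|E|+|T_QE|\dd x\le\norm E_\infty\int_\Omega\sigma\dd x .
\]
Note that $2\sigma=\int_0^\infty\min\{\sigma,\lambda\}^2\lambda^{-2}\dd\lambda$ and $\norm\sigma_2^2\le4|G|$. Using also \eqref{eq:trunc} for $T_Q^*$, we get
\[
2\int_\Omega\sigma\dd x\le\int_0^\infty\min\Big\{|\Omega|,\frac{2|G|}\lambda,\frac{4|G|}{\lambda^2}\Big\}\dd\lambda=2|G|\Big(2+\log\frac{|\Omega|}{|G|}\Big).
\]
The estimate follows from \eqref{eq:rep} and \eqref{eq:R}.

For optimality assume $0\in\Omega$ and write $x=(x',x'')\in\R^2\times\R^{n-2}$. Let $0\le\zeta(x'')\le1$ be a cut-off function with small support which equals $1$ near $0$, with $\zeta\equiv1$ if $n=2$. For small $\delta$, and with $J$ from Remark \ref{rem:second}, the field $u:=\zeta(x'')\log^+(\delta/|x'|)\,Jx$ lies in $W_0^{1,\,2}(\Omega,\R^n)$ and satisfies $|\sym\D u|\le\frac1{\sqrt2}+\delta\norm{\nabla\zeta}_\infty$. On $G=\{|x'|<r,\ \zeta=1\}$ we have, as $r\to0$,
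\[
|\D u|\ge\sqrt2\log\tfrac1r-O(1),\qquad\log(|\Omega|/|G|)=2\log\tfrac1r+O(1).
\]
Let first $r\to0$ and then $\delta\to0$.
\end{proof}

Finally we turn to the scale-invariant inequalities. With unspecified constants they are known, see \cite{GLP,CG,GS,GLN1}.

\begin{theorem}\label{thm:KMS}
Let $n\ge2$, $1\le q<n$, $p=\frac{nq}{n-q}$ and $P\in C_c^\infty(\R^n,\R^{n\times n})$.
\begin{enumerate}
\item[(a)] If $(n,q)\ne(2,1)$, then
\[
\norm P_p\le K_p\norm{\dev\sym P}_p+c(n,q)\norm{\Curl P}_q .
\]
\item[(b)] If $(n,q)=(2,1)$, then
\[
\norm P_2^2\le4\,\norm{\sym P}_2^2+\frac3{4\pi}\norm{\Curl P}_1^2,
\]
and this fails if $\frac3{4\pi}$ is replaced by a smaller number.
\end{enumerate}
The least $c_1$ for which $\norm P_p\le c_1\norm{\sym P}_p+c_2\norm{\Curl P}_q$ holds for all $P$ with some $c_2$ is $K_p$ in case (a) and $2$ in case (b).
\end{theorem}

\begin{proof}
(a) We have $\norm{\Curl P}_{\dot W^{-1,p}}\le c\norm{\Curl P}_q$. For $q>1$ this is dual to Sobolev's inequality. For $q=1$ it is Theorem \ref{thm:L1} (a), since the rows of $\Curl P$ are closed $2$-forms. As $R_P=\Delta^{-1}N(\nabla)\Curl P$, the boundedness of the Riesz transforms gives $\norm{R_P}_p\le c\norm{\Curl P}_{\dot W^{-1,p}}$. The estimate now follows from \eqref{eq:rep} and \eqref{eq:T}. Taking $P=\D u$ and using density, we get $c_1\ge K_p$ from Theorem \ref{thm:main}.

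(b) Identify $\Curl P$ with the vector field $\alpha_i=\partial_1P_{i2}-\partial_2P_{i1}$, which has mean zero. Let $e=\xi/|\xi|$ and $e^\perp=(-\xi_2,\xi_1)/|\xi|$, and let $z_{ij}(\xi)$ be the entries of $\widehat P(\xi)$ in the basis $(e,e^\perp)$. Then $\widehat\alpha=i|\xi|(z_{12}e+z_{22}e^\perp)$ and
\[
|\widehat P|^2-4|\sym\widehat P|^2=3(|z_{12}|^2-|z_{22}|^2)-3|z_{11}|^2-|z_{21}+2z_{12}|^2 .
\]
The integrand in Theorem \ref{thm:L1} (b) is exactly $|z_{12}|^2-|z_{22}|^2$, so Plancherel's theorem gives the estimate.

Conversely, let $\alpha\in C_c^\infty(\R^2,\R^2)$ have mean zero. It determines $z_{12},z_{22}\in L^2$. Setting $z_{11}=0$ and $z_{21}=-2z_{12}$ defines a real field $P_\alpha\in L^2$ with $\Curl P_\alpha=\alpha$ and
\[
\norm{P_\alpha}_2^2=5\norm{z_{12}}_2^2+\norm{z_{22}}_2^2,\qquad\norm{\sym P_\alpha}_2^2=\tfrac12\norm{z_{12}}_2^2+\norm{z_{22}}_2^2 .
\]
Since $\alpha$ has mean zero, $\alpha=\Curl P_0$ for some $P_0\in C_c^\infty$. The curl-free field $P_\alpha-P_0$ is an $L^2$-limit of gradients of test functions. Hence each inequality under discussion extends from $C_c^\infty$ to $P_\alpha$.

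First take $\alpha=(\eta_\varepsilon-\eta_1)e_1$, where $\eta_\varepsilon$ is a standard radial mollifier. Then $\norm\alpha_1\le2$, while $\norm{z_{12}}_2=\norm{z_{22}}_2\to\infty$ as $\varepsilon\to0$. Thus $\norm{P_\alpha}_2=2\norm{\sym P_\alpha}_2\to\infty$, which forces $c_1\ge2$.

Next take $\alpha=\nabla v$, where $v$ is a mollified indicator function of the unit disc. Then $z_{22}=0$ and $\norm{P_\alpha}_2^2-4\norm{\sym P_\alpha}_2^2=3\norm v_2^2$. This tends to $3\pi$ while $\norm\alpha_1^2\to4\pi^2$, so $\frac3{4\pi}$ is optimal.
\end{proof}

\subsection{Open problems}

For fixed $p$ and $\Omega$ we have not found the least coefficient of $\norm{\Curl P}_p$ that can accompany $K_p$. Accordingly, Corollary \ref{cor:best} gives only two-sided bounds for $c(p,\Omega)$ when $\sqrt2\rho_\Omega>K_p$. Skew-symmetric fields show that a Poincar\'e-type constant of $\Omega$ must enter for large domains.

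Our argument also needs the tangential trace to vanish on the whole boundary, because we extend $P$ by zero. It says nothing about the optimal constants for fields that are free on part or all of $\partial\Omega$, which are also considered in \cite{LN}.

\end{document}
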